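\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\e{\varepsilon}
\def\s{\sigma}
\def\om{\omega}
\def\pa{\partial}
\def\n{\nabla}
\def\ov{\overline}
\def\ee{\mathrm{e}_1}
\def\Id{{\rm Id}}
\def\Div{{\rm div}\,}
\def\tr{{\rm tr}}
\def\psharp{{p^\#}}
\def\pstar{{p^\star}}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\SS{\mathcal S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp stability along the Sobolev--Escobar bridge]{Sharp stability along the bridge between the Sobolev and Escobar inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
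Maggi and Neumayer characterized the functions on a half-space that minimize the $p$-Dirichlet energy under critical volume and trace constraints. We prove the sharp quantitative form of their theorem for every $p\in(1,n)$ and every value $T>0$ of the trace. The energy deficit controls the gradient distance from the minimizers with the optimal exponent $\max\{2,p\}$, and the best constant is comparable, uniformly in $T$, to $\min\{T^p,T^{-2\pstar}\}$. The proof is by mass transportation, and uses neither compactness nor spectral analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A stability problem for the Sobolev--Escobar family}
Let $n\ge2$, $p\in(1,n)$ and $H=\{x\in\R^n:x_1>0\}$, and set
\[
\pstar=\frac{np}{n-p}\,,\qquad \psharp=\frac{(n-1)p}{n-p}\,,\qquad q=\frac p{p-1}\,.
\]
We write $\dot W^{1,p}(H)$ for the space of functions $u\in L^\pstar(H)$ with $\n u\in L^p(H)$. This paper is about the almost minimizers of
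\begin{equation}\label{Phi}
\Phi(T)=\inf_{u\in\A_T}\|\n u\|_{L^p(H)}\,,\qquad
\A_T=\big\{u\in\dot W^{1,p}(H):\|u\|_{L^\pstar(H)}=1\,,\ \|u\|_{L^\psharp(\pa H)}=T\big\}\,.
\end{equation}
The value $\Phi(0)$ is the Sobolev constant $S$ of Aubin and Talenti \cite{Aub,Tal}. At one particular value $T_E=T_E(n,p)$, the problem encodes the Escobar inequality $\|\n u\|_{L^p(H)}\ge E\|u\|_{L^\psharp(\pa H)}$ of \cite{Esc,Naz}.

The set $\M_T$ of minimizers was found by Carlen and Loss \cite{CL} for $p=2$, and by Maggi and Neumayer \cite[Theorem 1.1]{MN} for every $p$. For each $T>0$,
\[
\M_T=\big\{\pm\lambda^{(n-p)/p}\,U_T(\lambda(\cdot-a)):\lambda>0\,,\ a\in\pa H\big\}\,,
\]
where, for a suitable $t=t(T)$, the function $U_T$ is a multiple of
\begin{equation}\label{families}
\begin{aligned}
&(1+|x-t\,\ee|^q)^{(p-n)/p}\,,\quad t\in\R\,,&&\mbox{if $T<T_E$}\,,\\
&|x+\ee|^{(p-n)/(p-1)}\,,&&\mbox{if $T=T_E$}\,,\\
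&(|x-t\,\ee|^q-1)^{(p-n)/p}\,,\quad t<-1\,,&&\mbox{if $T>T_E$}\,.
\end{aligned}
\end{equation}
Every function in this list occurs for some $T$. The theorem says that the two quantities
\[
\delta_T(u)=\|\n u\|_{L^p(H)}^p-\Phi(T)^p\,,\qquad d_T(u)=\inf_{U\in\M_T}\|\n u-\n U\|_{L^p(H)}
\]
vanish together on $\A_T$. We determine the rate at which the first controls the second, and how this control depends on $T$.

\subsection{What is known about stability}
For the Sobolev inequality on $\R^n$, Bianchi and Egnell \cite{BE} proved stability with exponent $2$ when $p=2$. After \cite{CFMP,FN,Neu20}, Figalli and Zhang \cite{FZ} obtained the sharp exponent $\max\{2,p\}$ for every $p$; see \cite{ZZ} for the dependence on the dimension. For \eqref{Phi}, we are aware of the following results.

\medskip

\noindent (a) The Escobar inequality, which corresponds to the single value $T=T_E$, is stable with exponent $\max\{2,p\}$. This is due to Ho \cite{Ho} for $p=2$, and to Ma, Zhang and Zhou \cite{MZZ} in general.

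\medskip

\noindent (b) For $p=2$ and $T\ne T_E$, Fan, Li and Zhang \cite{FLZ} proved the local estimate $\delta_T\ge\alpha_T\,d_T^2+o(d_T^2)$ for some $\alpha_T>0$. They use conformal invariance to reduce it to a Robin problem on a geodesic ball.

\medskip

\noindent (c) Neumayer \cite{Neu26} proved that $\delta_T(u_j)\to0$ implies $d_T(u_j)\to0$, for every $p$ and every fixed $T$. When $p=2$, this makes the estimate in (b) global.

\medskip

\noindent These results give no rate when $p\ne2$ and $T\ne T_E$. Even when $p=2$, they do not say how the constant depends on $T$.

\subsection{Main results}
Let us set
\[
\kappa(T)=\min\big\{T^p,\,T^{-2\pstar}\big\}\,,\qquad V(\xi)=|\xi|^{(p-2)/2}\,\xi\quad(\xi\in\R^n)\,.
\]

\begin{theorem}[Sharp stability for $\Phi(T)$]\label{thm main}
If $n\ge2$ and $p\in(1,n)$, then there is $c=c(n,p)>0$ such that, for every $T>0$ and every $u\in\A_T$,
\begin{equation}\label{main V}
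\delta_T(u)\ge c\,\kappa(T)\inf_{U\in\M_T}\int_H|V(\n u)-V(\n U)|^2\,.
\end{equation}
In particular,
\begin{equation}\label{main d}
\frac{\delta_T(u)}{\|\n u\|_{L^p(H)}^p}\ge c\,\kappa(T)\,\Big(\frac{d_T(u)}{\|\n u\|_{L^p(H)}}\Big)^{\max\{2,p\}}\,.
\end{equation}
\end{theorem}

No sign or smallness condition is imposed on $u$. Neither the exponent nor the factor $\kappa(T)$ can be improved.

\begin{theorem}[Optimality]\label{thm opt}
Let $n\ge2$ and $p\in(1,n)$.
\begin{enumerate}
\item[(i)] For every $T>0$, inequality \eqref{main d} is false with any exponent smaller than $\max\{2,p\}$, whatever the positive constant.
\item[(ii)] Let $K(T)$ be the largest number that can replace $c\,\kappa(T)$ in \eqref{main d}. Then
\[
c(n,p)\,\kappa(T)\le K(T)\le C(n,p)\,\kappa(T)\qquad\forall T>0\,,
\]
and the same bounds hold for the best constant in \eqref{main V}.
\end{enumerate}
\end{theorem}

The two branches of $\kappa$ have different origins. As $T\to0$, a minimizer is a bubble far from $\pa H$, and it can be moved further away at a cost of order $T^p$. As $T\to\infty$, a minimizer concentrates in a layer of height $\e$ and width $\sqrt\e$, where $\e$ is of order $T^{-2\pstar}$. Horizontal deformations then have a relative cost of order $\e$. No degeneration occurs across $T_E$.

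The constant in Theorem \ref{thm main} can be computed from the proof, although we do not track its dependence on $n$ and $p$. The case $p=1$ is not considered here.

\subsection{Organization of the paper}
Section \ref{sec OT} develops the mass transportation argument. Theorem \ref{thm main} is proved in Section \ref{sec proof}, and Theorem \ref{thm opt} in Section \ref{sec opt}. Appendix \ref{app} contains some elementary estimates on the functions in \eqref{families}.

\section{Mass transportation argument}\label{sec OT}

We start from the proof of the Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}, as adapted to half-spaces in \cite{Naz,MN}. The idea of extracting stability from such a proof, through the gap in the arithmetic-geometric mean inequality and a Poincar\'e inequality, comes from the work of Figalli, Maggi and Pratelli \cite{FMP} on isoperimetry; see also \cite{CFMP} for radial functions. As pointed out in \cite{Neu26}, an obstacle to using it here is that the control on the transport map degenerates where $u$ is small.

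We avoid this obstacle by working in the target space, where the weights are explicit. There the Jacobian of the map is almost constant along an unknown frame, which is close to the identity in an integral sense. Proposition \ref{prop poincare} shows that a Poincar\'e inequality holds for every such frame, up to an error controlled by the deficit. To get the right dependence on $T$, we take the Brenier map in coordinates adapted to the shape of the minimizer.

\subsection{The model profiles}
We set $k=(n-p)/p$ and $n'=n/(n-1)$, and write $y=(y_1,y')$. The letters $c$ and $C$ denote positive constants depending only on $n$ and $p$, and $\alpha\simeq\beta$ means $c\,\beta\le\alpha\le C\,\beta$. Gradients of scalar functions are row vectors. We shall use the standard equivalences (see e.g. \cite{DE})
\begin{equation}\label{V}
|V(\xi)-V(\eta)|^2\simeq(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\simeq\frac{|\xi|^p-|\eta|^p}p-|\eta|^{p-2}\eta\cdot(\xi-\eta)\,,
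\end{equation}
and their analogues with $q$ in place of $p$.

Let $(\e,t)$ belong to
\[
\mathcal P=\{(1,t):t\ge-1\}\cup\{(\e,-1):0<\e\le1\}\,,
\]
let $t_\pm=\max\{\pm t,0\}$, and define
\[
z=t\,\ee\,,\qquad o=t_+\ee\,,\qquad r=|y-z|\,,\qquad W=\e+\frac{r^q-t_-^q}q\,,\qquad U=W^{-k}\,.
\]
The function $W$ is convex, and its minimum on $\ov H$ is $W(o)=\e$. Up to dilations and constant factors, the functions $U$ are exactly those in \eqref{families}, the three cases corresponding to the sign of $\e-t_-^q/q$. We introduce
\[
\E(u)=\frac1{p\,k^p}\int_H|\n u|^p+\frac t{n-1}\int_{\pa H}|u|^\psharp\,,\qquad \D(u)=\E(u)-\E(U)\,,
\]
and $\kappa_0=\e\,(1+t_+)^{-(n-p)/(p-1)}$. We shall prove the following stronger form of Theorem \ref{thm main}, in which the trace is not constrained.

\begin{theorem}\label{thm lag}
If $(\e,t)\in\mathcal P$, $u\in\dot W^{1,p}(H)$ and $\|u\|_{L^\pstar(H)}=\|U\|_{L^\pstar(H)}$, then
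\[
\D(u)\ge c\,\kappa_0\,\inf_{\tilde U}\int_H|V(\n u)-V(\n\tilde U)|^2\,,
\]
where $\tilde U$ ranges over the functions $\pm\lambda^kU(\lambda(\cdot-a))$ with $\lambda>0$ and $a\in\pa H$.
\end{theorem}

\begin{remark}
The choice $(\e,t)=(1/q,-1)$ recovers the stability of the Escobar inequality proved in \cite{MZZ}. Indeed, in this case $\int_H|\n U|^p=k^{p-1}\int_{\pa H}U^\psharp$. It follows that $pk^p\D(u)-\|\n u\|^p_{L^p(H)}+E^p\tau$ is a concave function of $\tau=\|u\|^p_{L^\psharp(\pa H)}$ that vanishes, with its derivative, at $\tau=\|U\|^p_{L^\psharp(\pa H)}$. Hence the Escobar deficit is at least $pk^p\D(u)$.
\end{remark}

The scales on which $W$ varies are described by the matrix
\[
L={\rm diag}(\ell_1,\ell_2,\dots,\ell_2)\,,\qquad
(\ell_1,\ell_2)=\begin{cases}(W,\,W^{1/2})&\mbox{if $W\le1$}\,,\\ (W^{1/q},\,W^{1/q})&\mbox{if $W\ge1$}\,.\end{cases}
\]
We set $\Lambda=L(o)={\rm diag}(\e,\sqrt\e,\dots,\sqrt\e)$. With $m=\max\{1,W\}$ and $\gamma=(2-q)_+<1$, we define on $H$
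\[
d\nu=m\,W^{-n}\,dy\,,\qquad d\hat\nu=(1+r^{-\gamma})\,d\nu\,,\qquad Q_s=\{y\in H:W(y)<s\,\e\}\,.
\]
The next lemma is proved in Appendix \ref{app}. Its point is that the constants do not depend on $(\e,t)$.

\begin{lemma}\label{lem geo}
The following hold for every $(\e,t)\in\mathcal P$.

\smallskip

\noindent{\rm (i)} On $\ov H$ we have $m\simeq1+r^q$, $|\n W\,L|\le C\,W$ and $|L^{-1}(y-o)|\le C$. There is $\eta_0(n,p)\in(0,1)$ such that, if $x,y\in\ov H$ and $|L(y)^{-1}(x-y)|\le\eta_0$, then
\begin{equation}\label{slow}
\Big|\log\frac{W(x)}{W(y)}\Big|\le C\,|L(y)^{-1}(x-y)|\le\frac12\,.
\end{equation}

\noindent{\rm (ii)} We have $|Q_2|\simeq\det\Lambda$, and $|Q_s|\le(\frac{s-1}{s'-1})^n|Q_{s'}|$ for $1<s'<s$. Moreover,
\[
\nu(Q_2)\simeq\nu(H)\simeq\hat\nu(H)\simeq\int_HW^{-n}\simeq\e^{-(n-1)/2}\,.
\]
The set $\Sigma=\{y\in H:|L(0)^{-1}y|<\eta_0\}$ satisfies $\hat\nu(\Sigma)\simeq\nu(\Sigma)\simeq\kappa_0\,\nu(H)/\e$. If $T=\|U\|_{L^\psharp(\pa H)}/\|U\|_{L^\pstar(H)}$, then
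\begin{equation}\label{T size}
T\simeq\e^{-1/(2\pstar)}(1+t_+)^{-k/(p-1)}\,,\qquad\mbox{and thus}\qquad\kappa(T)\simeq\kappa_0\,.
\end{equation}

\noindent{\rm (iii)} There are $\theta>1$, $M\ge1$ and $R_0$, depending only on $n$ and $p$, such that the vector fields $Y=(\theta(y_1-o_1),y')$ and $X_0=(M+W)W^{-n}\,Y$ satisfy $\n W\,Y\ge0$ and
\[
|L^{-1}X_0|+|L^{-1}\n X_0\,L|\le C\,m\,W^{-n}\,,\qquad-\Div X_0\ge(c-C\,1_{Q_{R_0}})\,m\,W^{-n}\,.
\]
\end{lemma}

By (ii), we can fix $R=R(n,p)\ge\max\{R_0,3\}$ so large that the convex sets $Q=Q_R$, $Q'=Q_{R+1}$ and $Q''=Q_{R-1}$ satisfy
\begin{equation}\label{Q}
|Q'|\le\tfrac54\,|Q|\,,\qquad|Q''|\ge\tfrac34\,|Q|\,.
\end{equation}
On $Q'$, the diagonal entries of $L$ and $\Lambda$ are comparable, and $d\nu\simeq\e^{-n}dy$. On $H\setminus Q$ we have $r\ge1$, so that $\hat\nu\le2\nu$ there.

\subsection{The deficit}\label{sec deficit}
In the rest of this section, $u\in C^1(\ov H)\cap\dot W^{1,p}(H)$ is positive on $\ov H$ and has the same $L^\pstar$-norm as $U$. We write $u=v^{-k}$, so that
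\[
u^\pstar=v^{-n}\,,\qquad u^\psharp=v^{1-n}\,,\qquad V(\n u)=-k^{p/2}\,v^{-n/2}\,V(\n v)\,.
\]

We use two facts about the Brenier map $\n\varphi$ between densities $F$ and $G$ of equal mass. First, $F=G(\n\varphi)\det\n^2\varphi$ a.e. on $\{F>0\}$, where $\n^2\varphi$ is the Alexandrov Hessian \cite{McC}. Second, if $F$ and $G$ are positive and locally H\"older continuous on $\R^n$, then $\n\varphi$ is a $C^1$-diffeomorphism of $\R^n$ \cite[Theorem 1]{CF}.

Take for $F$ and $G$ the extensions of $v(\Lambda\,\cdot)^{-n}$ and $W(\Lambda\,\cdot)^{-n}$ that are even in the first variable. By uniqueness, $\n\varphi$ commutes with the reflection across $\pa H$. Being monotone and bijective, it preserves $H$ and $\pa H$. Hence
\[
\T(x)=\Lambda\,\n\varphi(\Lambda^{-1}x)
\]
is a $C^1$-diffeomorphism of $\ov H$ that pushes $v^{-n}dx$ forward to $W^{-n}dy$. Let $\SS=\T^{-1}$. We regard
\[
\mu=\frac{W(y)}{v(x)}\,,\qquad N=\frac{\n\T(x)}\mu\,,\qquad\xi=\n v(x)\,,\qquad\mbox{where $x=\SS(y)$}\,,
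\]
as functions of $y\in\ov H$. Then $\mu$ is of class $C^1$, $dy=\mu^n\,dx$, $\det N=1$, and $\Lambda^{-1}N\Lambda$ is symmetric and positive definite. Finally, we set
\begin{gather*}
J(\xi,y)=\frac{|\xi|^p}p+\frac{|y-z|^q}q-\xi\cdot(y-z)\,,\qquad Df=\n f\,N\,L\,,\\
\om=|L^{-1}(N-\Id)L|+\frac{|(\xi-\n W)L|}W\,.
\end{gather*}
By \eqref{V}, $J=J(\xi,y)\simeq|V(\xi)-V(\n W)|^2$. Notice that $\om=0$ when $u=U$.

\begin{lemma}\label{lem deficit}
We have
\begin{equation}\label{identity}
\D(u)=\int_H\Big(\frac{W\,(\tr N-n)}{n-1}+J\Big)\,W^{-n}\,dy\,.
\end{equation}
Moreover, for every measurable $g:H\to[0,1]$ and every $s\in(0,1]$,
\begin{equation}\label{error}
\int_Hg\,\om\,d\nu\le s\int_Hg^2\,d\hat\nu+\frac Cs\,\frac{\D(u)}\e\,.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: The identity.} We apply the divergence theorem to $v^{1-n}(\T-z)$, whose first component is $-t\,v^{1-n}$ on $\pa H$. A cut-off at scale $j$ produces an error of at most
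\[
\frac Cj\int_{H\cap\{j<|x|<2j\}}v^{1-n}|\T-z|\le C\,\|u\|_{L^\pstar(H\cap\{|x|>j\})}\Big(\int_Hv^{-n}|\T-z|^q\Big)^{1/q}\,,
\]
which tends to zero. Since $\Div\T\ge0$, we can let $j\to\infty$ and obtain
\begin{equation}\label{energy}
\E(u)=\int_Hv^{-n}\Big(J(\n v,\T)-\frac{|\T-z|^q}q\Big)\,dx+\frac1{n-1}\int_Hv^{1-n}\,\Div\T\,dx\,.
\end{equation}
Now $v^{1-n}\Div\T=v^{-n}\,W(\T)\,\tr N$. Changing variables, and subtracting the same formula for $u=U$, gives \eqref{identity}.

\medskip

\noindent{\it Step 2: The first term of $\om$.} Let $\Psi(\alpha)=\min\{\alpha,\alpha^2\}$. For $\alpha\ge0$ and $\lambda\ge1$,
\begin{equation}\label{Psi}
g\,\alpha\le s\,g^2+\Psi(\alpha)/s\,,\qquad\Psi(\lambda\,\alpha)\le\lambda^2\,\Psi(\alpha)\,.
\end{equation}
The eigenvalues $\lambda_i$ of $\Lambda^{-1}N\Lambda$ have product one, so
\[
\tr N-n=\sum_i(\lambda_i-1-\log\lambda_i)\ge c\,\Psi\big(|\Lambda^{-1}N\Lambda-\Id|\big)\,.
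\]
The ratio of any two diagonal entries of $L^{-1}\Lambda$ is at most $(W/(m\e))^{1/2}$. Hence
\[
m\,\Psi\big(|L^{-1}(N-\Id)L|\big)\le\frac C\e\,W\,(\tr N-n)\,.
\]

\noindent{\it Step 3: The second term of $\om$.} Let $\beta=|\xi-\n W|$ and $\om_2=|(\xi-\n W)L|/W$. By the definition of $L$, $\om_2\le\beta/(\sqrt\e\,m^{1/p})$. By \eqref{V}, $J\simeq(\beta+r^{q-1})^{p-2}\beta^2$.

If $p\le2$, then $J\ge c\,m\,\Psi(\beta/m^{1/p})$, because $r^{q-1}\le C\,m^{1/p}$. Thus $m\,\Psi(\om_2)\le C\,J/\e$. If $p>2$, then $J\ge c\,r^{2-q}\beta^2$. We also have
\begin{equation}\label{weight}
r^{q-2}\,m^{2/q}\le C\,(1+r^{-\gamma})\,m\,,
\end{equation}
and therefore
\[
g\,m\,\om_2\le\frac{g\,m^{1/q}\beta}{\sqrt\e}\le s\,g^2\,(1+r^{-\gamma})\,m+\frac{C\,J}{s\,\e}\,.
\]
In both cases, \eqref{error} follows from \eqref{Psi} and \eqref{identity}, after replacing $s$ by $s/2$.
\end{proof}

\subsection{Poincar\'e inequalities along the frame $N$}
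Differentiating $\mu(\T(x))=W(\T(x))/v(x)$ gives $W\,\n\log\mu\,N=\n W\,N-\xi$. By Lemma \ref{lem geo}(i),
\begin{equation}\label{Dmu}
|D\log\mu|\le C\,\om\,.
\end{equation}
Let $f$ be a function and $X$ a vector field, both locally Lipschitz on $\ov H$, such that $fX$ has compact support. Then
\[
{\rm div}_x\big[(\mu^{n-1}fX)\circ\T\big]=\mu^n\big[f\,\tr(\n X\,N)+\n f\,NX+(n-1)\,f\,\n\log\mu\,NX\big]\,.
\]
Integrating over $H$ and using \eqref{Dmu}, we obtain
\begin{equation}\label{IBP}
\Big|\int_H\big(f\,\tr(\n X\,N)+\n f\,NX\big)\,dy+\int_{\pa H}(\mu^{n-1}fX_1)\circ\T\Big|\le C\int_H|f|\,\om\,|L^{-1}X|\,dy\,.
\end{equation}
Here $\n f\,NX=Df\,L^{-1}X$, and $|\tr(\n X\,N)-\Div X|\le C\,\om\,|L^{-1}\n X\,L|$.

The first part of the next proposition adapts the transport proof of relative isoperimetric inequalities in convex sets (compare \cite{FI}). The second part is a Lyapunov function argument, in the spirit of \cite{BBCG}.

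\begin{proposition}\label{prop poincare}
Let $f:\ov H\to[0,1]$ be locally Lipschitz.
\begin{enumerate}
\item[(i)] If $|\{f=0\}\cap Q|\ge|Q|/2$, then
\[
\int_Qf\,d\hat\nu\le C\int_{Q'}\big(|Df|+f\,\om\big)\,d\nu\,.
\]
\item[(ii)] With no further assumption,
\[
\int_Hf\,d\hat\nu\le C\int_Qf\,d\hat\nu+C\int_H\big((\n f\,NY)_++f\,\om\big)\,d\nu\,.
\]
\end{enumerate}
Moreover, $|\n f\,NY|\le C\,|Df|$.
\end{proposition}

\begin{proof}
The last assertion holds because $|L^{-1}Y|\le C$.

\medskip

\noindent{\it Step 1: Proof of {\rm (i)}.} Let $\chi=\min\{1,(R+1-W/\e)_+\}$ and $g=\chi f$. By \eqref{Q}, $|\{g>0\}|\le\frac34|Q|$. We may assume that $\|g\|=\|g\|_{L^{n'}(H)}$ is positive. Let $P=\Lambda\n\phi(\Lambda^{-1}\cdot)$, with $\phi$ convex, push $(g/\|g\|)^{n'}dy$ forward to $|Q|^{-1}1_Q\,dy$. Since $Q$ is bounded and convex, we can take $\phi$ finite on $\R^n$, with $P\in\ov Q$ almost everywhere. Let $P_j$ be obtained by mollifying $\phi$. Then $P_j$ takes values in $\ov Q$, and $\n P_j$ converges a.e. to the absolutely continuous part $\n P$ of the derivative of $P$.

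The matrices $\Lambda^{-1}\n P_j\Lambda$ and $\Lambda^{-1}N\Lambda$ are symmetric and non-negative, and $\det N=1$. Hence $\tr(\n P_j\,N)\ge n(\det\n P_j)^{1/n}$. By Fatou's lemma and the Monge--Amp\`ere equation,
\begin{equation}\label{gain}
\liminf_{j\to\infty}\int_Hg\,\tr(\n P_j\,N)\ge n\int_Hg\,(\det\n P)^{1/n}=n\,|Q|^{1/n}\,\|g\|\,.
\end{equation}

We now apply \eqref{IBP} to $g$ and $X=P_j-y$. We have $X_1\ge0$ on $\pa H$ and $|L^{-1}X|\le C$ on $Q'$. On $Q'\setminus Q$, convexity gives $\n W\,X\le W(P_j)-W\le0$, so $\n\chi\,X\ge0$. As $|\n\chi\,L|\le C$, it follows that
\[
-\n g\,NX\le C\,(|Df|+f\,\om)\,1_{Q'}\,.
\]
Since $\tr N\le n+C\om$, we find
\[
\int_Hg\,\tr(\n P_j\,N)\le n\int_Hg+C\int_{Q'}\big(|Df|+f\,\om\big)\,dy\,.
\]
By H\"older's inequality, $\int_Hg\le(\frac34|Q|)^{1/n}\|g\|$. Comparing with \eqref{gain},
\[
|Q|^{1/n}\,\|f\|_{L^{n'}(Q)}\le C\int_{Q'}\big(|Df|+f\,\om\big)\,dy\,.
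\]
Finally, $\|1+r^{-\gamma}\|_{L^n(Q)}\le C|Q|^{1/n}$. Indeed, either $\e<1$ and $r\ge1$, or $\e=1$ and $|Q|\simeq1$, and $\gamma<1$. One more application of H\"older's inequality gives (i).

\medskip

\noindent{\it Step 2: Proof of {\rm (ii)}.} Let $\chi_j=\min\{1,(2-W/j)_+\}$, and apply \eqref{IBP} to $\chi_jf$ and $X_0$. The first component of $X_0$ is non-positive on $\pa H$, so Lemma \ref{lem geo}(iii) yields
\[
\int_H\chi_jf\,(-\Div X_0)\,dy\le C\int_H\big((\n f\,NY)_++f\,\om\big)\,d\nu+C\int_{\{W>j\}}(1+\om)\,d\nu\,.
\]
By \eqref{error}, $\om\in L^1(\nu)$, so the last term vanishes as $j\to\infty$. We conclude by the lower bound on $-\Div X_0$ and the fact that $\hat\nu\le2\nu$ outside $Q$.
\end{proof}

\section{Stability of minimizers}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm lag}]
In Steps 1 to 5, $u$ is as in Section \ref{sec deficit}. We write $\D=\D(u)$ and set
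\[
\s=\frac\D{\e\,\nu(\Sigma)}\,,\qquad\mbox{so that}\qquad\D\le\frac\D\e\le\s\,\nu(H)\simeq\frac\D{\kappa_0}\,.
\]
Our goal is to show that, after a dilation and a horizontal translation of $u$,
\begin{equation}\label{goal}
\int_H|V(\n u)-V(\n U)|^2\le C\,\s\,\nu(H)\,.
\end{equation}
Since $|\xi|^p\le C(J+r^q)$, \eqref{identity} gives, for every Borel set $G\subset H$,
\begin{equation}\label{tail u}
\int_{\SS(G)}|\n u|^p\le C\,\big(\D+\nu(G)\big)\,,\qquad\int_G|\n U|^p\le C\,\nu(G)\,.
\end{equation}
Taking $G=H$, we see that it suffices to prove \eqref{goal} when $\s\le\s_0$, for a small $\s_0=\s_0(n,p)$.

Replacing $u$ by $\lambda^ku(\lambda\,\cdot)$ changes $\SS$ into $\SS/\lambda$ and $\mu$ into $\lambda\mu$. A horizontal translation of $u$ adds a horizontal vector to $\SS$. Neither operation affects $N$, $\xi$, $\om$ or $\D$.

\medskip

\noindent{\it Step 1: The Jacobian is almost constant.} After a dilation, $0$ is a median of $\log\mu$ on $Q$ with respect to Lebesgue measure. Set $\zeta_0=\min\{1,(\log\mu)^2\}$. We apply Proposition \ref{prop poincare}(i) to the two functions $\min\{1,(\log\mu)_\pm^2\}$, and then Proposition \ref{prop poincare}(ii) to $\zeta_0$. By \eqref{Dmu},
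\[
\int_H\zeta_0\,d\hat\nu\le C\int_H\sqrt{\zeta_0}\;\om\,d\nu\,.
\]
Using \eqref{error} with $s$ small, we conclude that
\begin{equation}\label{zeta0}
\int_H\zeta_0\,d\hat\nu\le C\,\D/\e\,.
\end{equation}

\noindent{\it Step 2: The map is almost a translation.} Let $b_i$ be a median of $\SS_i-y_i$ on $Q$, and set
\[
w=\SS-y-b\,,\qquad\zeta=\min\big\{1,\,(\log\mu)^2+|L^{-1}w|^2\big\}\,.
\]
Since $\n\SS\,N=\mu^{-1}\Id$, we have $L^{-1}Dw=(\mu^{-1}-1)\Id-L^{-1}(N-\Id)L$. Thus
\begin{equation}\label{Dw}
|L^{-1}Dw|\le C\,(\sqrt{\zeta_0}+\om)\qquad\mbox{on $\{|\log\mu|<1\}$}\,.
\end{equation}
Each of the $2n$ functions
\[
f_i^\pm=\Big(\min\big\{1,((\Lambda^{-1}w)_i)_\pm\big\}-|\log\mu|\Big)_+^2
\]
vanishes on at least half of $Q$, and also wherever $|\log\mu|\ge1$. By \eqref{Dmu} and \eqref{Dw}, on $Q'$ we have
\[
f_i^\pm\le C\zeta\,,\qquad|Df_i^\pm|\le C\sqrt\zeta\,(\sqrt{\zeta_0}+\om)\,,\qquad\zeta\le C\zeta_0+C\sum_{i,\pm}f_i^\pm\,.
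\]
Proposition \ref{prop poincare}(i) therefore gives
\begin{equation}\label{core}
\int_Q\zeta\,d\hat\nu\le C\int_H\zeta_0\,d\hat\nu+C\int_H\sqrt\zeta\,(\sqrt{\zeta_0}+\om)\,d\nu\,.
\end{equation}

Next we differentiate $\zeta$ along $NY$ on the set $\{\zeta<1\}$. The terms in which the derivative falls on $\mu$ or on $w$ are bounded by $C\sqrt\zeta\,(\sqrt{\zeta_0}+\om)$. The remaining term is
\[
-2\sum_{i=1}^n\tau_i\,(L^{-1}w)_i^2\;\n\log W\,NY\,,\qquad\tau_i=\frac{d\log L_{ii}}{d\log W}\in[0,1]\,.
\]
By Lemma \ref{lem geo}, $\n\log W\,NY\ge\n\log W\,Y-C\om\ge-C\om$. Hence
\[
(\n\zeta\,NY)_+\le C\sqrt\zeta\,(\sqrt{\zeta_0}+\om)\qquad\mbox{a.e. in $H$}\,.
\]
By Proposition \ref{prop poincare}(ii), \eqref{core} thus holds with $H$ in place of $Q$. Young's inequality, \eqref{error} and \eqref{zeta0} now give
\begin{equation}\label{zeta}
\int_H\zeta\,d\hat\nu\le C\,\D/\e\,.
\end{equation}

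\noindent{\it Step 3: The vertical translation.} The component $b_1$ cannot be removed by translating $u$. We estimate it using the condition $\SS_1=0$ on $\pa H$, and this is where the factor $T^p$ comes from. Let $L_0=L(0)$ and $\ell=\ell_1(0)$. Fix $\psi\in C_c^\infty(B_{\eta_0})$ with $\int_{\pa H}\psi=1$, and set
\[
X=\psi(L_0^{-1}y)\,L_0\ee\,,\qquad f=\Big(\min\big\{1,|\SS_1-y_1|/\ell\big\}-|\log\mu|\Big)_+\,.
\]
Then $f=0$ on $\pa H$, $|\Div X|\le C\,1_\Sigma$, and $-\int_H\Div X=\det L_0\simeq|\Sigma|$. By \eqref{slow}, $W\simeq W(0)$ on $\Sigma$. Hence, on $\Sigma$,
\[
|Df|\le C\,(\sqrt\zeta+\om)\,,\qquad\big|f-\min\{1,|b_1|/\ell\}\big|\le C\sqrt\zeta\,.
\]
From \eqref{IBP} we get $|\int_Hf\,\Div X|\le C\int_\Sigma(\sqrt\zeta+\om)\,dy$. Consequently,
\[
\min\Big\{1,\frac{|b_1|}\ell\Big\}\le\frac C{\nu(\Sigma)}\int_\Sigma(\sqrt\zeta+\om)\,d\nu\le C\sqrt\s\,.
\]
In the last inequality we used \eqref{zeta}, and \eqref{error} with $g=1_\Sigma$ and an optimized $s$. If $\s_0$ is small, this means that $|b_1|\le C\sqrt\s\,\ell\le C\sqrt\s\,\e\,(1+t_+)$.

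We translate $u$ horizontally so that $b=b_1\ee$. If $t\le1$, then $|L^{-1}b|\le|b_1|/\e\le C\sqrt\s$. If $t>1$, we also dilate $u$ by $\lambda=1+b_1/t$, and observe that
\[
|\lambda-1|\le C\sqrt\s\,,\qquad\frac\SS\lambda-y=\frac1\lambda\Big(w-\frac{b_1}t\,(y-z)\Big)\,,\qquad|L^{-1}(y-z)|\le C\,.
\]
In both cases, for the new function $u$, we redefine
\[
\zeta=\min\big\{1,\,(\log\mu)^2+|L^{-1}(\SS-y)|^2\big\}\,.
\]
The new $\zeta$ is at most $C$ times the old one, plus $C\s$. Therefore
\begin{equation}\label{zeta final}
\int_H\zeta\,d\hat\nu\le C\,\s\,\nu(H)\,.
\end{equation}

\noindent{\it Step 4: The bad set is also small in the source space.} Using \eqref{slow}, fix $\eta=\eta(n,p)\in(0,\eta_0]$ so small that $\mu^{-n}\ge3/4$ on $\{\zeta\le\eta^2\}$ and $\SS(Q''\cap\{\zeta\le\eta^2\})\subset Q$. Let $\Omega=\{\zeta\ge\eta^2\}$. We claim that
\begin{equation}\label{bad}
\nu(\Omega)+\nu(\SS(\Omega))\le C\,\s\,\nu(H)\,.
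\end{equation}
The bound on $\nu(\Omega)$ follows from \eqref{zeta final}. For the second term, consider
\[
g(x)=\min\big\{1,\,\big(2\eta^{-2}\zeta(\T(x))-1\big)_+\big\}\,,
\]
which equals $1$ on $\SS(\Omega)$. By \eqref{Q} and \eqref{zeta final}, the set $G=Q''\cap\{\zeta\le\eta^2/2\}$ has measure at least $(\frac34-C\s)|Q|\ge\frac23|Q|$. Hence $g$ vanishes on the subset $\SS(G)$ of $Q$, whose measure is $\int_G\mu^{-n}\ge|Q|/2$. We can thus apply to $g$ the case $u=U$ of Proposition \ref{prop poincare}, in which $N=\Id$ and $\om=0$:
\[
\nu(\SS(\Omega))\le\int_Hg\,d\nu\le C\int_H|\n g\,L|\,d\nu\,.
\]
Up to a null set, $\n g(x)\ne0$ only when $y=\T(x)$ satisfies $\eta^2/2<\zeta(y)<\eta^2$. At such points $\mu\simeq1$ and, by \eqref{slow}, $W(x)\simeq W(y)$. Moreover,
\[
|\n g(x)L(x)|\le C\,|D\zeta(y)|\le C\,(1+\om(y))
\]
by \eqref{Dmu}, \eqref{Dw} and Lemma \ref{lem geo}(i). Changing variables, and using \eqref{error} with $s=1$ and \eqref{zeta final}, we obtain
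\[
\int_H|\n g\,L|\,d\nu\le C\int_{\{\zeta>\eta^2/2\}}(1+\om)\,d\nu\le C\,\s\,\nu(H)\,.
\]
This proves \eqref{bad}.

\medskip

\noindent{\it Step 5: Conclusion for positive functions.} By \eqref{tail u} and \eqref{bad}, the set $\SS(\Omega)$ contributes at most $C\s\nu(H)$ to the integral in \eqref{goal}. The contribution of its complement is
\[
k^p\int_{H\setminus\Omega}\big|V(\xi)-h^{n/2}\,V(\n W(x))\big|^2\,W(y)^{-n}\,dy\,,\qquad x=\SS(y)\,,\quad h=\frac{W(y)}{\mu\,W(x)}\,.
\]
For $y\notin\Omega$ we have $|h-1|\le C\sqrt\zeta$ by \eqref{slow}, as well as $|x-y|\le\sqrt\zeta\,m^{1/q}$ and $|V(\n W(x))|^2\le Cm$. Since $V(\n W(x))=|x-z|^{(q-2)/2}(x-z)$, \eqref{V} with exponent $q$ gives
\[
|V(\n W(x))-V(\n W(y))|^2\le C\,(|x-z|+r)^{q-2}\,|x-y|^2\le C\,\zeta\,(1+r^{-\gamma})\,m\,,
\]
where we used \eqref{weight} if $q<2$. As $|V(\xi)-V(\n W(y))|^2\le CJ$, the contribution in question is at most $C\D+C\int_H\zeta\,d\hat\nu$. Now \eqref{goal} follows from \eqref{zeta final}.

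\medskip

\noindent{\it Step 6: General functions.} A non-negative $u\in\dot W^{1,p}(H)$ is a limit of functions $\phi_j+U/j$, with $0\le\phi_j\in C^1_c(\ov H)$. After normalization, these are as in Section \ref{sec deficit}. Both sides of our inequality are continuous on $\dot W^{1,p}(H)$, so the theorem holds for $u\ge0$.

Suppose that $u$ changes sign. Since $\D(|u|)=\D(u)$ and $|V(\n u)-V(\n|u|)|^2=4|\n u_-|^p$, it is enough to prove that, possibly after replacing $u$ by $-u$,
\begin{equation}\label{neg}
\int_H|\n u_-|^p\le C\,\D/\e\,.
\end{equation}
We may assume that $\int_Hu_-^\pstar=\tau\int_HU^\pstar$ with $\tau\le1/2$. By \cite[Theorem 2.1]{MN}, if $f\in\dot W^{1,p}(H)$ and $g$ are non-negative and have the same $L^\pstar$-norm, and if $\int_H|y|^qg^\pstar<\infty$, then
\[
n\int_Hg^\psharp\le\psharp\,\|\n f\|_{L^p(H)}\Big(\int_Hg^\pstar r^q\Big)^{1/q}+t\int_{\pa H}f^\psharp\,.
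\]
Let $I_1=n'\int_HW^{1-n}$ and $I_2=\frac1q\int_Hr^qW^{-n}$, so that $\E(U)=I_1-I_2$ by \eqref{energy}. Taking for $g$ a multiple of $U$ and using Young's inequality, we get
\[
\E(u_-)\ge\tau^{1/n'}I_1-\tau I_2\,,\qquad\E(u_+)\ge(1-\tau)^{1/n'}I_1-(1-\tau)I_2\ge(1-\tau)\,\E(U)\,.
\]
Adding these inequalities gives $\D\ge(\tau^{1/n'}-\tau)I_1\ge c\,\tau I_1$. Hence
\[
\E(u_-)\le\D+\tau\,\E(U)\le C\,\D\,,\qquad\int_Hu_-^\pstar\le\frac{\tau I_1}\e\le\frac{C\,\D}\e\,.
\]
Finally, $t\ge-1$ and $\int_{\pa H}u_-^\psharp\le\psharp\int_Hu_-^{\pstar/q}|\n u_-|$. By Young's inequality, $\E(u_-)\ge c\int_H|\n u_-|^p-C\int_Hu_-^\pstar$, and \eqref{neg} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose $(\e,t)\in\mathcal P$ such that $U/\alpha\in\M_T$, where $\alpha=\|U\|_{L^\pstar(H)}$. If $u\in\A_T$, then $\D(\alpha u)=\alpha^p\,\delta_T(u)/(pk^p)$. So \eqref{main V} follows from Theorem \ref{thm lag} and \eqref{T size}.

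Let now $\tilde U\in\M_T$, so that $\|\n\tilde U\|_{L^p(H)}\le\|\n u\|_{L^p(H)}$. By \eqref{V}, together with H\"older's inequality when $p<2$,
\[
\|\n u-\n\tilde U\|_{L^p(H)}^{\max\{2,p\}}\le C\,\|\n u\|_{L^p(H)}^{\max\{2,p\}-p}\int_H|V(\n u)-V(\n\tilde U)|^2\,.
\]
This gives \eqref{main d}.
\end{proof}

\section{Optimality}\label{sec opt}

\begin{proof}[Proof of Theorem \ref{thm opt}]
{\it Step 1: The exponent.} In this step constants may depend on $T$. Let $U\in\M_T$ be positive and radial about $z$. Fix a ball $B$, with center $x_0$, whose closure lies in $H\setminus\{z\}$. Choose a divergence-free field $Z\in C^\infty_c(B_1;\R^n)$ with $\n U(x_0)\,Z\not\equiv0$. Let $\Xi_s$ be the flow of $\varrho\,Z((x-x_0)/\varrho)$, and set $u=U\circ\Xi_s$, with $s,\varrho>0$ small. The flow preserves volume and is the identity outside $B_\varrho(x_0)$, so $u\in\A_T$.

The vector $\n u(x_0+\varrho\,\hat x)$ depends smoothly on $(s,\varrho,\hat x)$. Its $s$-derivative at $s=\varrho=0$ is $\n_{\hat x}(\n U(x_0)\,Z)\not\equiv0$. Since the energy is minimal at $s=0$,
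\begin{equation}\label{twist}
\|\n u-\n U\|_{L^p(H)}\simeq s\,\varrho^{n/p}\,,\qquad\delta_T(u)\le C\,s^2\varrho^n\,.
\end{equation}
Suppose that $\tilde U=\pm\lambda^kU(\lambda(\cdot-a))$ is at least as close to $u$ as $U$ is. Then $\|\n\tilde U-\n U\|_{L^p(H)}\le Cs\varrho^{n/p}$ is small, so the sign is positive and $(\lambda,a)$ is close to $(1,0)$. The gradients of $kU+\n U\,x,\ \pa_2U,\dots,\pa_nU$ are linearly independent on $B$, by analyticity, decay at infinity and parity in $x'$. Hence
\[
\|\n\tilde U-\n U\|_{L^\infty(B)}\le C\,(|\lambda-1|+|a|)\le C\,\|\n\tilde U-\n U\|_{L^p(B)}\le C\,s\,\varrho^{n/p}\,.
\]
It follows that $\|\n u-\n\tilde U\|_{L^p(B_\varrho(x_0))}\ge cs\varrho^{n/p}-Cs\varrho^{2n/p}$, and so $d_T(u)\simeq s\varrho^{n/p}$ for small $\varrho$. In view of \eqref{twist}, letting $s\to0$ excludes exponents below $2$, and letting $\varrho\to0$ excludes exponents below $p$. This proves (i).

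\medskip

As for (ii), the lower bounds are Theorem \ref{thm main}. Since \eqref{main V} implies \eqref{main d} up to a factor $c(n,p)$, it remains to bound $K(T)$ from above. Functions in $\A_T$ with very large energy show that $K(T)\le1$. Thus we only need to consider small and large values of $T$.

\medskip

\noindent{\it Step 2: Small traces.} Here $\e=1$, $t$ is large, and $U=W^{-k}$ is a Sobolev extremal on $\R^n$. By \eqref{T size}, $\int_{\R^n\setminus H}|\n U|^p\le Ct^{-(n-p)/(p-1)}\le CT^p$. Therefore $\Phi(T)^p\ge S^p-CT^p$.

Fix $\psi\in C^\infty_c(\ov H)$ with $\|\psi\|_{L^\psharp(\pa H)}=1$. Choose $\phi\in C^\infty_c(\R^n)$ with $\|\phi\|_{L^\pstar}=1$ and $\|\n\phi\|^p_{L^p}\le S^p+T^p$. For a suitable $\alpha\in[1/2,1]$ and every large $j$,
\[
u_j=\alpha\,\phi(\cdot-j\,\ee)+T\,\psi\in\A_T\,,\qquad\delta_T(u_j)\le C\,T^p\,,\qquad\|\n u_j\|_{L^p(H)}\simeq1\,.
\]
All the elements of $\M_T$ obey the scale invariant bound $|\n\tilde U|^p\le C_T\,x_1^{-n}$. Hence $\liminf_jd_T(u_j)\ge\alpha\|\n\phi\|_{L^p}\ge S/2$, and $K(T)\le CT^p$.

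\medskip

\noindent{\it Step 3: Large traces.} Let $t=-1$, let $\e$ be small, and let $B'$ be the ball of radius $1/2$ about the origin of $\R^{n-1}$. For a non-negative $\phi\in C^\infty_c(B')$, to be chosen depending only on $n$ and $p$, set
\[
v=W+\e\,\phi(x'/\sqrt\e)\,,\qquad u=v^{-k}\,,\qquad\alpha=\|u\|_{L^\pstar(H)}\,,\qquad T=\|u\|_{L^\psharp(\pa H)}/\alpha\,.
\]
We have $v\simeq W$, $|\n v-\n W|\le C\sqrt\e$ and $|\n W|=r^{q-1}\ge1$. Thus $\int_H|\n u|^p\simeq\nu(H)$ and $T\simeq\e^{-1/(2\pstar)}$. Since $T$ is continuous in $\e$, it takes every sufficiently large value.

Let $\bar W$ be the profile with parameters $(\bar\e,-1)$, where $\bar\e\in[\e,C\e]$ is chosen so that $\int_H\bar W^{-n}=\int_Hv^{-n}$. By Theorem \ref{thm lag}, $\E(\alpha U_T)\ge\E(\bar W^{-k})$. Formula \eqref{energy} holds, with the same proof, when $\T$ is replaced by the identity map. Since $\bar W-r^q/q$ is constant, we find
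\begin{align*}
\frac{\alpha^p\,\delta_T(u/\alpha)}{p\,k^p}&\le\E(u)-\E(\bar W^{-k})\\
&=\int_Hv^{-n}J(\n v,x)+\int_H\Big(n'\,v^{1-n}-\bar W\,v^{-n}-\frac{\bar W^{1-n}}{n-1}\Big)\,.
\end{align*}
The last integrand is non-positive by Young's inequality, and $J(\n v,x)\le C\e\,r^{2-q}\le C\e\,m$ by \eqref{V}. Therefore
\begin{equation}\label{cheap}
\delta_T(u/\alpha)\le C\,\e\,\|\n u/\alpha\|^p_{L^p(H)}\,.
\end{equation}

To bound the distance from below, consider the cylinders $A_j=\Lambda\big((0,1)\times(B'+j\,\mathrm e_2)\big)$ for $j=-1,0,1$. On them $W\simeq\e$ and $\pa_1v=\pa_1W\simeq1$. With constants independent of $\phi$,
\[
\int_{A_{\pm1}}|\pa_1u|^p\ge c\,\nu(H)\,,\qquad\int_{A_0}|\pa_1u|^p\le C\,\nu(H)\int_{B'}(1+\phi)^{-n}\,.
\]
We fix $\phi$ so that $\|\pa_1u\|_{L^p(A_0)}\le\frac12\min_\pm\|\pa_1u\|_{L^p(A_{\pm1})}$.

On the other hand, a profile with $t=-1$ and $\e<1/q$ satisfies
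\[
|\pa_1U|=k\,(x_1+1)\,(W/r^q)^{-n/p}\,r^{q-2-n(q-1)}\,,
\]
which decreases in $r$ for fixed $x_1$. Thus, if $T>T_E$ and $\tilde U\in\M_T$, then $|\pa_1\tilde U|$ is, for fixed $x_1$, a decreasing function of $|x'-a'|$ for some $a'$. According to the sign of $a_2$, one of the translations taking $A_0$ to $A_{\pm1}$ moves every point away from $a'$. Hence
\[
\|\pa_1\tilde U\|_{L^p(A_0)}\ge\min_\pm\|\pa_1\tilde U\|_{L^p(A_{\pm1})}\,.
\]
Comparing with our choice of $\phi$, we get $d_T(u/\alpha)\ge c\,\|\n u/\alpha\|_{L^p(H)}$. By \eqref{cheap}, $K(T)\le C\e\le CT^{-2\pstar}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem geo}}\label{app}

\noindent{\it Step 1: Proof of {\rm (i)}.} The bounds $(r^q-1)/q\le W\le1+r^q/q$ give $m\simeq1+r^q$. Where $W\ge1$, we have $|\n W|=r^{q-1}\le CW^{1/p}$ and $|y-o|\le r\le CW^{1/q}$. Where $W<1$, we have $t=-1$, $o=0$ and $1\le r\le C$, so that $2y_1+|y|^2=r^2-1\le CW$. Hence
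\[
y_1\le CW\,,\qquad|y'|\le C\sqrt W\,,\qquad|\pa_1W|\le C\,,\qquad|\n_{y'}W|\le C\sqrt W\,.
\]
This proves the pointwise bounds in both regions. Along the segment from $y$ to $x$, and for as long as $|\log(W/W(y))|\le1$, the derivative of $\log W$ is then at most $C|L(y)^{-1}(x-y)|$ in absolute value. A continuity argument gives \eqref{slow}.

\medskip

\noindent{\it Step 2: Proof of {\rm (ii)}.} By convexity, $o+\frac{s'-1}{s-1}(Q_s-o)\subset Q_{s'}$, which gives the comparison of volumes. By \eqref{slow} at the point $o$, $|Q_2|\ge c\det\Lambda=c\,\e^{(n+1)/2}$. By (i), the measure of $H\cap\{W<s\}$ is at most $Cs^{(n+1)/2}$ for $s\le1$, and at most $Cs^{n/q}$ for $s\ge1$. Summing over dyadic values of $s$,
\[
\nu(H)\le C\sum_{\e\le s\le1}s^{-(n-1)/2}+C\sum_{s\ge1}s^{1-n+n/q}\le C\,\e^{-(n-1)/2}\,,
\]
because $q(n-1)-n=(n-p)/(p-1)>0$. The set $Q_2$ provides the matching lower bounds. The set $H\cap\{r<1\}$ is empty unless $\e=1$, and $r^{-\gamma}$ is locally integrable, so $\hat\nu(H)\simeq\nu(H)$.

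Since $W\simeq W(0)\simeq\e(1+t_+)^q$ on $\Sigma$,
\[
\nu(\Sigma)\simeq m(0)\,W(0)^{-n}\det L(0)\simeq\e^{-(n-1)/2}\,(1+t_+)^{-(n-p)/(p-1)}\,.
\]
If $t\le C$, this is comparable to $\hat\nu(H)$. If $t$ is large, then $r\ge1$ on $\Sigma$. In both cases $\hat\nu(\Sigma)\simeq\nu(\Sigma)$.

On $\pa H$ we have $W\simeq(1+t_++|y'|)^q$ if $\e=1$. If $t=-1$, then $W\simeq\e+|y'|^2$ for $|y'|\le1$, and $W\simeq|y'|^q$ for $|y'|\ge1$. Thus
\[
\int_{\pa H}W^{1-n}\simeq\e^{-(n-1)/2}\,(1+t_+)^{-(n-1)/(p-1)}\,,
\]
and \eqref{T size} follows.

\medskip

\noindent{\it Step 3: Proof of {\rm (iii)}.} Since $p<n$, we can fix $\theta$ with $1<\theta<\min\{2,\,q,\,(n-1)(q-1)\}$. The bounds on $X_0$ and $\n X_0$ follow from (i), because $\n Y$ is a constant diagonal matrix.

For $s\in[0,1]$, let $y(s)=(o_1+s(y_1-o_1),\,s^{1/\theta}y')$. Then $|y(s)-z|^\theta$ is the $\ell^{2/\theta}$-norm of the pair
\[
\big(|o_1-t+s(y_1-o_1)|^\theta,\ s\,|y'|^\theta\big)\,,
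\]
whose entries are non-negative and convex in $s$. As $\theta\le q$, the function $s\mapsto W(y(s))$ is convex. Its derivative at $s=1$ is $\n W\,Y/\theta$, so $\n W\,Y\ge\theta\,(W-\e)\ge0$. Consequently,
\[
-\Div(W^{-n}Y)\ge W^{-n}\Big((n-1)(\theta-1)-\frac{n\,\theta\,\e}W\Big)\,.
\]
Next, $(y_1-o_1)(y_1-t)\ge0$ in $H$ and $|z-o|\le1$, so $\n W\,Y\ge\n W\,(y-o)\ge r^q-r^{q-1}$. Using $W\le1+r^q/q$ and $n-1+\theta<(n-1)q$, we get
\[
-\Div(W^{1-n}Y)=W^{-n}\big((n-1)\,\n W\,Y-(n-1+\theta)\,W\big)\ge W^{-n}(c\,W-C)\,.
\]
For $M$ large, these two estimates give $-\Div X_0\ge W^{-n}(c\,W+1-C\e/W)$. It remains to take $R_0$ large. \qed

\end{document}
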